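\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\title{Arbitrary Dynamics on Squeezed Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be fixed smooth functions, with $f$ dissipative. Given a smooth bounded domain $\Omega\subset\R\times\R^{N-1}$, $N=2$ or $3$, put $\Omega_\eps=\{(x,\eps y)\mid (x,y)\in\Omega\}$ and consider
\[
u_t=\Delta u+g(u)u_x+f(u)\quad\text{in }\Omega_\eps,\qquad
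\partial_\nu u=0\quad\text{on }\partial\Omega_\eps .
\]
We determine which dynamics can be produced by varying the domain alone. There are exactly three cases, which can be read off from $f$ and $g$. In the first, all solutions converge to constants on every domain. In the second, the dynamics is of gradient type, and every gradient field of every dimension occurs, up to an arbitrarily small $C^1$-error, on a normally hyperbolic manifold in the global attractor. In the third, every vector field occurs in this way. The Allen--Cahn equation belongs to the second case and the equation $u_t=\Delta u+uu_x+u-u^3$ to the third. For $N=3$ the manifolds of the third case have just one unstable normal direction, which is the least possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $N=2$ or $N=3$, and denote points of $\R\times\R^{N-1}$ by $(x,y)$. To a smooth bounded domain $\Omega$ and a number $\eps>0$ we associate the squeezed domain $\Omega_\eps=\{(x,\eps y)\mid(x,y)\in\Omega\}$ and the problem
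\begin{equation}\tag{$E_\eps$}
\begin{aligned}
u_t&=\Delta u+g(u)u_x+f(u),&\quad&t>0,\ (x,y)\in\Omega_\eps,\\
\partial_\nu u&=0,&&t>0,\ (x,y)\in\partial\Omega_\eps .
\end{aligned}
\end{equation}
Our only hypotheses are that $f,g\in C^\infty(\R)$ and that $sf(s)<0$ for large $|s|$. The problem then has a global attractor $\mathcal A_\eps$.

It has long been known that the shape of the domain affects this attractor. For $g=0$, stable equilibria are constant on convex domains, but need not be so on dumbbells \cite{CH,Ma}. On chambers joined by thin channels the equation reduces to a system of coupled ordinary differential equations \cite{HV,MJ}. Hale and Raugel \cite{HR} showed that, for the planar region under the graph of a function, the limit as $\eps\to0$ is a scalar equation on an interval. Such equations have very restricted dynamics. Prizzi and Rybakowski \cite{PR1} found that holes and branches lead instead to an equation on a graph. In \cite{PR2} they proved the following result for dissipative nonlinearities of polynomial growth.

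\begin{theoremA}
Let $g=0$ and let $\Omega\subset\R^2$ be nicely decomposed and satisfy condition {\rm(C)} of \cite{PR2}. For small $\eps$ the attractors $\mathcal A_\eps$ lie in inertial manifolds of a common finite dimension, and the reduced vector fields converge in the $C^1$-sense as $\eps\to0$.
\end{theoremA}

So the long-time behaviour is that of an ordinary differential equation determined by $\Omega$. The reduction does not say which equations arise. This is the question answered here: \emph{if the equation is fixed, how much can the domain do?}

The closest earlier results are the realization theorems initiated by Pol\'a\v cik. Equations $u_t=\Delta u+F(x,u,\nabla u)$ realize a dense set of vector fields of any dimension \cite{Po}. Related results, with simple gradient dependence or on arbitrary domains, are due to Prizzi and Rybakowski \cite{PR3,PR4}. Dancer and Pol\'a\v cik \cite{DP} treated spatially homogeneous nonlinearities $F(u,\nabla u)$ on suitably constructed domains. In these theorems the nonlinearity is chosen according to the vector field to be realized. They therefore give no information about an equation given in advance, and we know of no realization theorem for scalar equations in which only the domain varies.

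Put
\begin{equation}\label{ab}
a=\inf\{s\mid f(s)<0\},\qquad b=\sup\{s\mid f(s)>0\}.
\end{equation}
Our main result, Theorem~\ref{main}, is the following trichotomy.
\begin{enumerate}
\item If $a\ge b$, then on every domain every solution converges to a constant.
\item If $a<b$ and $g$ is constant on $[a,b]$, then the dynamics is of gradient type on every domain. Every gradient field of every dimension is realized, up to an arbitrarily small $C^1$-error, inside $\mathcal A_\eps$ for some $\Omega$ and all small $\eps$.
\item If $a<b$ and $g$ is not constant on $[a,b]$, then every vector field of every dimension is realized in this sense.
\end{enumerate}
No nondegeneracy assumption is made. In particular, the single equation
\begin{equation}\label{BH}
u_t=\Delta u+uu_x+u-u^3
\end{equation}
has periodic orbits, horseshoes and Anosov flows on suitable thin planar domains. The realizing manifolds are normally hyperbolic. The comparison principle prevents them from being attracting in general \cite{Hi}. For $N=3$, however, one unstable normal direction suffices in case (3) and two suffice in case (2), whatever the field and its dimension. This is an analogue, for one fixed partial differential equation, of Smale's theorem on competitive systems \cite{Sm}.

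The proof builds the domain like an electrical circuit. In Section~3 we construct, for any $f$ with $a<b$, a small tree which carries an equilibrium at a saddle-node bifurcation. We join many such cells by narrow links. In Section~4 we show that on the corresponding squeezed domain the amplitudes of the cells obey a cooperative quadratic system, whose coefficients are set by the widths of the parts. In Section~5 we pass from these systems to arbitrary ones by eliminating fast variables. Convection enters only once: a hairpin whose two legs carry different values of $u$ transmits more in one direction than in the other.

The reduction to a graph follows the ideas of \cite{PR1,PR2}. Transferring prescribed data from weighted graphs to domains goes back to Colin de Verdi\`ere \cite{CdV}, and the use of slow manifolds of quadratic systems for realization is familiar from the work of Vakulenko (cf.\ \cite{Va}).

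Balls are closed and centred at the origin. A full solution is one defined for all $t\in\R$.

\section{Preliminaries}

Choose $R$ so that $sf(s)<0$ for $|s|\ge R$. By the maximum principle, bounded full solutions satisfy $|u|\le R$, and solutions with bounded initial data eventually satisfy $|u|\le R+1$. We may therefore alter $f$ and $g$ outside $[-R-1,R+1]$, keeping the sign condition. From now on $f(s)=-s$ and $g(s)=0$ for large $|s|$.

The operator
\[
\cN(u)=g(u)u_x+f(u)
\]
is then of class $C^1$ from $H^1$ to $L^{10/7}$, because $H^1\subset L^5$ and $\frac15+\frac12=\frac7{10}$. Transferred to $\Omega$, problem $(E_\eps)$ reads
\begin{equation}\label{weak}
\int_\Omega\bigl(u_tz+u_xz_x+\eps^{-2}\nabla_yu\cdot\nabla_yz\bigr)=\int_\Omega\cN(u)z,\qquad z\in H^1(\Omega).
\end{equation}
It generates a $C^1$-semiflow $\pi_\eps$ on $H^1(\Omega)$, whose solutions are classical for $t>0$. The attractor $\mathcal A_\eps$ is the union of the bounded full orbits.

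\begin{proposition}\label{simple}
Every solution either converges to a constant or satisfies $a\le u\le b$ for all large $t$.
\end{proposition}

\begin{proof}
By \eqref{ab}, $f(a)=f(b)=0$, $f\ge0$ on $]-\infty,a]$ and $f\le0$ on $[b,\infty[$. Constants $\ge b$ are thus supersolutions, and $\max\{b,\max u(t)\}$ decreases to a limit $m$. Suppose $m>b$. Then every element of the $\omega$-limit set has maximum $m$. This set is invariant, so by the strong maximum principle and Hopf's lemma it equals $\{m\}$. The same argument applies to the minimum.

It remains to consider an $\omega$-limit set contained in $\{a\le v\le b\}$. If it is a subset of $\{a,b\}$, it is a single constant, by connectedness. Otherwise the strong maximum principle shows that it contains a function with $a<v<b$ on $\overline\Omega$. The solution then enters the positively invariant set $\{a\le v\le b\}$.
\end{proof}

\begin{definition}\label{real}
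Let $\pi$ be a local $C^1$-semiflow in a Banach space $E$, and let $X$ be a $C^1$ vector field on a ball $B\subset\R^n$. We say that $\pi$ \emph{realizes $X$ with index $k$} if there are $\tau>0$ and a $C^1$-embedding $\Lambda\colon B\to E$ with the following properties.
\begin{enumerate}
\item If $\xi(t)$ solves $\dot\xi=X(\xi)$ in $B$, then $\Lambda(\xi(\tau t))$ is a solution of $\pi$.
\item Along the images of the full solutions lying in $B$, the linearized semiflow has an invariant splitting $T\oplus E^s\oplus E^u$ with uniformly bounded projections. Here $T$ is the tangent space of $\Lambda(B)$ and $\dim E^u=k$. For some $C$ and $0\le\alpha<\beta$, the linearized semiflow is bounded by $Ce^{\alpha|t|}$ on $T$ for $t\in\R$, and by $Ce^{-\beta|t|}$ on $E^s$ for $t\ge0$ and on $E^u$ for $t\le0$.
\end{enumerate}
\end{definition}

This relation is transitive. If $\pi$ realizes $Y$ with index $k$ and the flow of $Y$ realizes $X$ with index $l$, then $\pi$ realizes $X$ with index $k+l$. Indeed, the second splitting refines the tangent bundle in the first. In a common time scale one takes the smaller $\alpha$ and the smaller $\beta$.

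Let $\cR_k$ be the set of smooth vector fields $X$ on $\R^n$, with $n$ arbitrary, having the following property:
\begin{quote}
for every ball $B$ and every $\eta>0$ there are a smooth bounded domain $\Omega\subset\R^N$ and $\eps_0>0$ such that, for each $\eps<\eps_0$, the semiflow $\pi_\eps$ realizes with index $k$ a field $X_\eps$ with $\|X_\eps-X\|_{C^1(B)}<\eta$.
\end{quote}
Define $\cR$ in the same way, but without prescribing the index. These sets are closed in $C^1_{\rm loc}$ and invariant under linear changes of variables.

We use the Lyapunov--Perron theorem in the following standard form; see \cite[Section 6.1]{He} and \cite{CL}. The bundle $E^s$ comes from the roughness of exponential dichotomies \cite[Section 7.6]{He}.

\begin{theorem}\label{LP}
Let $E$, $F$ be Banach spaces, and let $e^{-tS}$ be an analytic semigroup on $E$ which for $t>0$ also acts from $F$ to $E$, with
\[
\|e^{-tS}\|_{E\to E}\le Ce^{-\beta t},\qquad \|e^{-tS}\|_{F\to E}\le Ct^{-5/6}e^{-\beta t},\qquad \beta>0 .
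\]
There are $\lambda_0,C'>0$, depending only on $C$ and $\beta$, with the following property. If $P\colon\R^n\times E\to\R^n$ and $Q\colon\R^n\times E\to F$ have $C^1$-norms at most $\lambda\le\lambda_0$, then the system
\[
\dot\xi=P(\xi,w),\qquad \dot w+Sw=Q(\xi,w)
\]
has an invariant graph $w=H(\xi)$ with $\|H\|_{C^1}\le C'\lambda$. By means of this graph it realizes $P(\xi,H(\xi))$, on any ball, with index $0$.
\end{theorem}

If $E=F=\R^r$, reversal of time gives the same result for $\dot w=w+Q$, with index $r$.

\begin{lemma}\label{elim}
Let $Z$, $Y$, $h$ be smooth maps and $\sigma=\pm1$. Suppose that for all large $K$ the field
\begin{equation}\label{fast}
\dot\xi=Z(\xi,z),\qquad \dot z=K\sigma\,(z-h(\xi))+Y(\xi,z),\qquad(\xi,z)\in\R^n\times\R^r,
\end{equation}
lies in $\cR_k$. Then $Z(\xi,h(\xi))$ lies in $\cR_k$ if $\sigma=-1$, and in $\cR_{k+r}$ if $\sigma=1$. The same holds with $\cR$ throughout.
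\end{lemma}

\begin{proof}
Given $B$, choose a ball containing the set $\{\xi\in2B,\ |z-h(\xi)|\le2\}$. For a suitable $\Omega$ and all small $\eps$, the semiflow $\pi_\eps$ realizes on this ball a field within $1/K$ of \eqref{fast} in $C^1$. In the variables $\xi$, $w=z-h(\xi)$ and the time $Kt$, that field has the form $\xi'=P$, $w'=\sigma w+Q$. Here $P$ and $Q$ are $O(1/K)$ in $C^1$, uniformly in $\Omega$ and $\eps$. Cut them off, leaving them unchanged for $\xi\in B$, $|w|\le1$. Theorem~\ref{LP} gives a graph which is $O(1/K)$ in $C^1$. In the original time the field on it is $Z(\xi,h(\xi))+O(1/K)$ in $C^1(B)$. Now use transitivity and take $K$ large.
\end{proof}

\section{Construction of the limit problem}

In this section and the next we assume $a<b$.

A \emph{weighted graph} $\Gamma$ is a finite graph in which every vertex has an abscissa and every edge $e$ has a weight $m_e>0$. Each edge is parametrized by the variable $x$, running between the abscissae of its ends. We write $\int_\Gamma=\sum_em_e\int_e dx$. The space $H^1(\Gamma)$ consists of the continuous functions which are $H^1$ on each edge. The stationary equation on an edge is
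\begin{equation}\label{ode}
u_{xx}+g(u)u_x+f(u)=0 .
\end{equation}

Let $s>0$ be small. We use two kinds of \emph{tails}, both with root at $x=0$:
\begin{itemize}
\item a \emph{connector} is the edge $[0,s]$ or $[-s,0]$, with weight $1$;
\item a \emph{flask} with parameter $M>0$ is the edge $[0,s]$ with weight $s$, followed by the edge $[s,2s]$ with weight $M/s$.
\end{itemize}
On a tail let $u_\zeta$ be the solution of \eqref{ode} with $u=\zeta$ and $u_x=0$ at the free end, and with $u$ and $mu_x$ continuous. We call the tail, together with $\zeta$, \emph{regular of level $p$} if $u_\zeta(0)=p$ and $\partial_\zeta u_\zeta>0$ on the whole tail. Nearby solutions can then be labelled $u^\eta$ by their value $\eta$ at the root. The \emph{flux} of the tail is the function $\eta\mapsto\pm mu^\eta_x(0)$, with the plus sign if the tail points to the right.

A \emph{cell of level $p$} consists of the two connectors and three flasks, all regular of level $p$ and glued at their roots. The weights of the flasks are multiplied by constants $c_0,c_-,c_+>0$, which does not change $u^\eta$. Let $F_0,F_-,F_+$ be the fluxes of the flasks before multiplication. Let $F$ be the sum of $c_0F_0+c_-F_-+c_+F_+$ and the fluxes of the connectors. Integration by parts gives
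\begin{equation}\label{flux}
\int_{\rm cell}\bigl(-u^\eta_xz_x+\cN(u^\eta)z\bigr)=F(\eta)z(0),\qquad z\in H^1({\rm cell}).
\end{equation}

\begin{lemma}\label{cell}
For every $p$ in a dense subset of $]a,b[$ and all sufficiently small $s$, there is a cell of level $p$ such that
\[
F(p)=F'(p)=0,\qquad F''(p)\ne0,
\]
and the two vectors $(F_\pm(p),F_\pm'(p))$ are linearly independent. The constants $c_0,c_\pm$ stay bounded as $s\to0$.
\end{lemma}

The proof is given in the Appendix.

Fix two levels $p,q$ as in the lemma. If $g$ is not constant on $[a,b]$, choose them with $g(p)\ne g(q)$. Otherwise take $q=p$.

A \emph{link} is an edge of length $\ell$ whose ends are assigned values in $\{p,q\}$. With $x=\ell t$, equation \eqref{ode} becomes $u_{tt}+\ell g(u)u_t+\ell^2f(u)=0$. For small $\ell$ it has a solution $\bar u$ with the assigned end values which is $O(\ell)$-close in $C^1[0,1]$ to an affine function of $t$. Put
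\begin{equation}\label{lin}
\kappa=g'(\bar u)\bar u_x+f'(\bar u),\qquad Lv=v_{xx}+g(\bar u)v_x+\kappa v .
\end{equation}
The lower order coefficients of $\ell^2L$ in the variable $t$ are $O(\ell)$. Let $\gamma(p',p'')=\int_0^\ell g(\bar u)\,dx$ for the link with left value $p'$ and right value $p''$. Then $\gamma(p',p')=\ell g(p')+O(\ell^2)$. We can therefore fix $\ell$, once and for all, so that on each link
\begin{equation}\label{linkcoer}
\int\bigl(v_x^2-g(\bar u)v_xv-\kappa v^2\bigr)dx\ge\tfrac12\int v_x^2\,dx,\qquad v\in H^1_0,
\end{equation}
the solutions of $Lv=0$ with end values $0$ and $1$ have nowhere vanishing derivative, and
\begin{equation}\label{theta}
\theta:=\gamma(p,p)-\gamma(q,q)\ne0\quad\text{if } p\ne q .
\end{equation}

\begin{definition}
A \emph{layered graph} is a finite connected simple graph $G$ whose vertices $1,\dots,n$ are distinct points of the plane and whose edges are straight segments of horizontal length $\ell$. The abscissae $x_i$ of the vertices lie in $\ell\mathbb Z$, and each vertex has a level $p_i\in\{p,q\}$. Edges may cross if $N=3$, but not if $N=2$.
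\end{definition}

We regard the edges of $G$ as links. For adjacent $i,j$ put $\gamma_{ij}=\int_{x_i}^{x_j}g(\bar u)\,dx=-\gamma_{ji}$. Suppose we are given numbers $\mu_i>0$, $\beta_i\in\R$ and a matrix $A$, with arbitrary diagonal, such that for $i\ne j$
\begin{equation}\label{Aij}
A_{ij}=c_{ij}e^{\gamma_{ij}/2}\ \text{ if $i,j$ are adjacent},\qquad A_{ij}=0\ \text{ otherwise},
\end{equation}
where $c_{ij}=c_{ji}>0$. From these data we build a weighted graph $\Gamma=\Gamma_\delta$, depending on a small number $\delta>0$.

At each vertex $i$ attach the cell of level $p_i$ given by Lemma~\ref{cell}. The number $s$ is fixed, small enough for Lemma~\ref{domain} below. On this cell let $\bar u=u^{p_i}$, and define $\kappa$ by \eqref{lin}. We introduce the following Lipschitz functions on $\Gamma$.
\begin{itemize}
\item $\omega$ equals $1$ on the links and solves $\omega_x=g(\bar u)\omega$ on the cells.
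\item $\phi_j$ equals $1$ at $j$ and $0$ at the other vertices of $G$. It solves $L\phi_j=0$ on the links, equals $\partial_\eta u^\eta|_{\eta=p_j}>0$ on cell $j$, and vanishes on the other cells.
\item $\psi_j$ equals $\phi_j$ on the cells and solves the adjoint equation $L^*\psi_j=0$ on the links.
\end{itemize}
They exist by \eqref{linkcoer}, and are unaffected by the choices of weights made below.

For adjacent $i,j$ let $k_{ij}>0$ be the derivative of $\phi_j$ at $i$ in the direction of $j$. The Wronskian of $\phi_i$ and $\phi_j$ gives $k_{ij}=e^{\gamma_{ij}}k_{ji}$. Give the link $ij$ the weight $\delta c_{ij}(k_{ij}k_{ji})^{-1/2}$, so that its weight times $k_{ij}$ is $\delta A_{ij}$. Multiply all weights of cell $i$ by a constant $\lambda_i$ so that $\int_{{\rm cell}\,i}\omega\phi_i^2=\mu_i$. If $F_i$ is the flux of the resulting cell, then
\[
\sigma_i:=F_i''(p_i)/(2\mu_i)\ne0
\]
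depends only on the level $p_i$.

Define
\begin{gather*}
\langle v,z\rangle=\int_\Gamma\omega vz,\qquad \|v\|^2=\int_\Gamma\omega(v_x^2+v^2),\qquad |v|_r^r=\int_\Gamma\omega|v|^r,\\
\rho(z)=\int_\Gamma\bigl(-\bar u_x(\omega z)_x+\cN(\bar u)\omega z\bigr),\\
\fb(v,z)=\int_\Gamma\bigl(v_x(\omega z)_x-(g(\bar u)v_x+\kappa v)\omega z\bigr).
\end{gather*}
By \eqref{flux}, its derivative in $\eta$, and integration by parts on the links,
\begin{align*}
\rho(z)&=\sum_i\bigl(F_i(p_i)+\delta e_i\bigr)z(i),\\
-\fb(\phi_j,z)&=\bigl(F_j'(p_j)+\delta e_j'\bigr)z(j)+\delta\sum_{i\ne j}A_{ij}z(i),
\end{align*}
where the constants $e_i,e_i'$ come from the links. By Lemma~\ref{cell}, an $O(\delta)$ change of the constants $c_\pm$ in each cell gives $F_i(p_i)$ and $F_i'(p_i)$ any prescribed values of size $O(\delta)$. We make this change so that, exactly,
\begin{equation}\label{exact}
\rho(z)=\delta^2\sum_i\beta_iz(i),\qquad \fb(\phi_j,z)=-\delta\sum_iA_{ij}z(i).
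\end{equation}
This completes the definition of $\Gamma_\delta$. Below, $\delta_{ij}$ is the Kronecker symbol, and
\[
\cN''(v,z)=\bigl(f''(\bar u)+g''(\bar u)\bar u_x\bigr)vz+g'(\bar u)(vz)_x .
\]

\begin{proposition}\label{graph}
For small $\delta$ and $v\in H^1(\Gamma)$ the following hold, with constants $C,c>0$ independent of $\delta$:
\begin{gather}
|v|_5\le C\delta^{-3/10}\|v\|,\label{g1}\\
|\rho(v)|\le C\delta^2\|v\|,\qquad|\fb(\phi_j,v)|+|\fb(v,\psi_j)|\le C\delta\|v\|,\label{g2}\\
\fb(v,v)\ge c\|v\|^2\quad\text{if }\langle v,\psi_i\rangle=0\text{ for all }i,\label{g3}\\
\langle\phi_j,\psi_i\rangle=\mu_i\delta_{ij}+O(\delta),\qquad
\tfrac12\langle\cN''(\phi_j,\phi_l),\psi_i\rangle=\mu_i\sigma_i\delta_{ij}\delta_{il}+O(\delta).\label{g4}
\end{gather}
\end{proposition}

\begin{proof}
The weights are of order $1$ on the cells and of order $\delta$ on the links. The one-dimensional Sobolev inequality on each edge gives \eqref{g1} and $|v(i)|\le C\|v\|$. The form $\fb$ is bounded, uniformly in $\delta$.

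By the choice of $\omega$, the contribution of cell $i$ to $\fb$ is the symmetric form $\fb_i(v,z)=\int\omega(v_xz_x-\kappa vz)$. The derivative of \eqref{flux} shows that
\begin{equation}\label{orth}
\fb_i(z,\phi_i)=\fb_i(\phi_i,z)=0\quad\text{if }z(i)=0 .
\end{equation}
Given $v$, put $z=v-\sum v(j)\phi_j$, which vanishes at all vertices of $G$. By \eqref{orth} and the definition of $\psi_i$ we have $\fb(z,\psi_i)=0$. Together with \eqref{exact} this proves \eqref{g2}.

The first formula in \eqref{g4} is clear. For the second, differentiate \eqref{flux} twice in $\eta$ and use the test function $\omega\phi_i$. Since $\partial_\eta^2u^\eta$ vanishes at the root, \eqref{orth} yields $\int_{{\rm cell}\,i}\omega\,\cN''(\phi_i,\phi_i)\phi_i=F_i''(p_i)$. The links contribute $O(\delta)$.

To prove \eqref{g3}, note that by \eqref{orth}
\[
\fb_i(z,z)=\fb_i(z,z)-\fb_i(\phi_i,z^2/\phi_i)=\int_{{\rm cell}\,i}\omega\phi_i^2\,|(z/\phi_i)_x|^2 .
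\]
With Poincar\'e's inequality and \eqref{linkcoer} we get $\fb(z,z)\ge c\|z\|^2$. If all $\langle v,\psi_i\rangle$ vanish, then \eqref{g4} gives $|v(j)|\le C\|z\|$, so $\|v\|$ and $\|z\|$ are comparable. Finally,
\[
\fb(v,v)=\fb(z,z)+\sum_jv(j)\bigl(\fb(\phi_j,v)+\fb(z,\phi_j-\psi_j)\bigr).
\]
The sum is $O(\delta^{1/2})\|v\|^2$, because $\phi_j-\psi_j$ is supported on the links.
\end{proof}

\begin{lemma}\label{domain}
Let $s$ be small enough, depending on $G$, and then let $\delta$ be small. There is a bounded Lipschitz domain $O\subset\R^N$, made of one piece for each edge of $\Gamma_\delta$, with the following properties. If a function on $\Gamma$ is regarded as a function of $x$ on each piece, then $\int_O$ is a constant multiple of $\int_\Gamma$, and
\[
H^1(\Gamma)=\{v\in H^1(O)\mid\nabla_yv=0\}.
\]
\end{lemma}

\begin{proof}
Draw the tails as segments issuing from their vertex, in directions different from each other and from those of the links. Let the right connector be the uppermost of the edges going to the right, and the left connector the lowest of those going to the left. For small $s$ the tails meet no other edges except at their roots.

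Let $t>0$ be small. Replace each edge $e$ by a closed parallelogram with two vertical sides of length $tm_e$, placed at the abscissae of its ends. At the vertices which do not belong to $G$, centre these sides at the vertex. At a vertex $i$ of $G$, measure heights from the vertex in units of $t\lambda_i$. Place the side of the left connector at $[0,1]$ and that of the right connector at $[\frac23,\frac53]$. Place the sides of the other edges going to the right inside $]0,\frac23[$, and those of the other edges going to the left inside $]1,\frac53[$, disjointly and in the order of the edges. There is room for them, since their total length in these units is $O(s)+O(\delta)$.

For small $t$ the parallelograms meet only along vertical sides at common vertices, and near the crossings of $G$. If $N=2$, let $O$ be the interior of their union. This is a polygonal Lipschitz domain.

If $N=3$, replace the parallelogram $\Pi_e$ by the solid
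\[
\{(x,y_1,y_2)\mid(x,y_1)\in\Pi_e,\ 0\le y_2-\chi_e(x)\le1\}.
\]
Here $\chi_e$ is smooth, vanishes on the tails and near the ends of the links, and on the $j$-th link equals $2j$ near the abscissae of all its crossings. This separates the crossing links. Again let $O$ be the interior of the union.

The sections of the piece belonging to $e$ are connected and have measure $tm_e$. A function in $H^1(O)$ with $\nabla_yv=0$ is thus an $H^1$-function of $x$ on each piece. Its values agree across common faces, and the pieces at a vertex are connected to each other through such faces. So it belongs to $H^1(\Gamma)$. The converse is clear.
\end{proof}

\section{Invariant manifolds}

By a \emph{network field} we mean a system
\begin{equation}\label{net}
\mu_i\dot\xi_i=\sum_jA_{ij}\xi_j+\beta_i+d_i\xi_i^2,\qquad\mu_i>0,\quad i=1,\dots,n .
\end{equation}

\begin{theorem}\label{network}
Let $G$ be a layered graph, and let $A$ satisfy \eqref{Aij} with $c_{ij}=c_{ji}\ge0$. Suppose that $d_i\ge0$ for all $i$, and that $d_i=0$ whenever $p_i\ne p$. Then the field \eqref{net} lies in $\cR_0$.
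\end{theorem}

\begin{proof}
Substitute $t_i\xi_i$ for $\xi_i$, with nonzero numbers $t_i$ of a common sign, and multiply the $i$-th equation by $t_i$. This preserves the form of \eqref{net} and \eqref{Aij}, and multiplies $d_i/\mu_i$ by $t_i$. Since $\cR_0$ is closed and $\sigma_i$ depends only on $p_i$, it suffices to treat the case
\[
c_{ij}>0,\qquad d_i=\mu_i\sigma_i\ \text{ for all } i .
\]
Call this field $X$, and let a ball $B$ be given.

\step{Step 1: choice of the domain}
Fix a small $\delta$ and take $\Gamma_\delta$ and $O$ from Section~3. A bounded Lipschitz domain is exhausted by smooth subdomains with uniformly bounded Lipschitz character (\cite[Theorem 1.12]{Ve}; see also \cite{An}). Let $\Omega^k\subset O$ be such a sequence. The embeddings $H^1(\Omega^k)\subset L^6(\Omega^k)$ are then bounded uniformly in $k$.

Let $\eps_k\to0$ be arbitrary. We shall show that, for large $k$, the semiflow $\pi_{\eps_k}$ on $\Omega^k$ realizes with index $0$ a field within $C\delta^{1/2}$ of $X$ in $C^1(B)$. Here and below, $C$ and $c$ are independent of $\delta$, $k$ and the sequence $(\eps_k)$. It follows that some $\Omega^k$ works for all small $\eps$, since otherwise we could choose a bad $\eps_k<1/k$ for each $k$. As $\delta$ is arbitrarily small, this will prove the theorem.

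\step{Step 2: passage from the graph to the domain}
Normalize Lebesgue measure so that $\int_O=\int_\Gamma$. Define $\langle\cdot,\cdot\rangle$, $|\cdot|_r$, $\|\cdot\|$, $\rho$ and $\fb$ on $H^1(\Omega^k)$ by the same formulas as on $\Gamma$, with two additions: $\eps_k^{-2}\int\omega|\nabla_yv|^2$ is added to $\|v\|^2$, and $\eps_k^{-2}\int\omega\nabla_yv\cdot\nabla_yz$ is added to $\fb(v,z)$.

Suppose $v_k\in H^1(\Omega^k)$ and $\|v_k\|=1$. Extend $v_k$ and $\partial_xv_k$ by zero to $O$. By Rellich's theorem on compact subsets and the uniform $L^6$-bound, a subsequence satisfies
\[
v_k\to v\ \text{ in }L^5(O),\qquad\partial_xv_k\rightharpoonup v_x\ \text{ in }L^2(O),
\]
where $v\in H^1(O)$ and $\nabla_yv=0$. By Lemma~\ref{domain}, $v\in H^1(\Gamma)$, and $\|v\|\le1$. The quantities
\[
|v_k|_5,\quad\rho(v_k),\quad\fb(\phi_j,v_k),\quad\fb(v_k,\psi_j),\quad\langle v_k,\psi_j\rangle,\quad\fb(v_k,v_k)-\|v_k\|^2
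\]
contain no $y$-derivatives and are at most linear in $\partial_xv_k$. Hence they converge to the corresponding quantities for $v$. In particular, if all $\langle v_k,\psi_j\rangle$ vanish, and $c\le1$ is as in \eqref{g3}, then
\[
\lim\fb(v_k,v_k)=1+\fb(v,v)-\|v\|^2\ge c .
\]
It follows that \eqref{g1}--\eqref{g3} hold on $\Omega^k$ for large $k$, after doubling $C$ and halving $c$. By dominated convergence and \eqref{exact}, for large $k$ we also have \eqref{g4} and
\begin{equation}\label{g5}
\rho(\psi_i)=\delta^2\beta_i+O(\delta^3),\qquad\fb(\phi_j,\psi_i)=-\delta A_{ij}+O(\delta^2).
\end{equation}
Fix such a $k$.

\step{Step 3: new coordinates}
Write $u=\bar u+v$ and test \eqref{weak} with $\omega z$. We obtain
\begin{equation}\label{veq}
\langle v_t,z\rangle+\fb(v,z)=\rho(z)+\langle\mathcal Q(v),z\rangle,
\end{equation}
where $\mathcal Q(v)=\cN(\bar u+v)-\cN(\bar u)-g(\bar u)v_x-\kappa v$. Let
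\[
W=\{w\in H^1(\Omega^k)\mid\langle w,\psi_i\rangle=0\text{ for all }i\}.
\]
By \eqref{g2}, \eqref{g3} and the Lax--Milgram theorem there are $w_0,\dots,w_n\in W$ with
\[
\fb(w_0,z)=\rho(z),\qquad\fb(\phi_j+w_j,z)=0\qquad(z\in W,\ j\ge1),
\]
and $\|w_0\|\le C\delta^2$, $\|w_j\|\le C\delta$. By \eqref{g4}, the formula
\begin{equation}\label{coord}
v=w_0+\delta\Bigl(\sum_j\xi_j(\phi_j+w_j)+w\Bigr)
\end{equation}
defines affine coordinates $(\xi,w)\in\R^n\times W$ on $H^1(\Omega^k)$.

Testing \eqref{veq} with the $\psi_i$ gives $\dot\xi=P(\xi,w)$, where
\begin{equation}\label{P}
\sum_j\langle\phi_j,\psi_i\rangle P_j=\delta^{-1}\bigl(\rho(\psi_i)-\fb(v,\psi_i)+\langle\mathcal Q(v),\psi_i\rangle\bigr).
\end{equation}
Testing with $z\in W$ gives
\[
\dot w+Sw=Q(\xi,w):=\delta^{-1}\mathcal Q(v)-\sum_jP_j\,(\phi_j+w_j).
\]
Here $S$ is the operator defined by the form $\fb$ on $W$, and $Q\in L^{10/7}$ is regarded as an element of the dual space $W'$. These two equations are equivalent to \eqref{veq}.

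\step{Step 4: linear estimates}
The form $\fb$ is bounded and coercive on $W$, with uniform constants. By the standard theory of sectorial forms, $e^{-tS}$ and $e^{-tS^*}$ are analytic semigroups with norms at most
\[
Ce^{-ct}\ \ (W\to W),\qquad Ct^{-1/2}e^{-ct}\ \ (W'\to L^2),\qquad Ct^{-1}e^{-ct}\ \ (W'\to W).
\]
By H\"older's inequality and \eqref{g1},
\begin{equation}\label{interp}
|z|_{10/3}\le|z|_2^{1/3}|z|_5^{2/3}\le C\delta^{-1/5}|z|_2^{1/3}\|z\|^{2/3}.
\end{equation}
So $e^{-tS^*}\colon W'\to L^{10/3}$ has norm at most $C\delta^{-1/5}t^{-5/6}e^{-ct}$. By duality, the same bound holds for $e^{-tS}\colon L^{10/7}\to W$. The linear hypotheses of Theorem~\ref{LP} thus hold, uniformly in $\delta$, with $E=W$ and with $F=L^{10/7}$ normed by $\delta^{-1/5}|\cdot|_{10/7}$.

\step{Step 5: nonlinear estimates}
Put $\Sigma=|vz|+|vz_x|+|v_xz|$. Taylor's formula gives the pointwise bounds
\[
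|D\mathcal Q(v)z|\le C\Sigma,\qquad|D\mathcal Q(v)z-\cN''(v,z)|\le C|v|\,\Sigma .
\]
By \eqref{g1} and \eqref{interp},
\begin{equation}\label{nl}
|\Sigma|_1\le C\|v\|\|z\|,\qquad|\Sigma|_{10/7}\le C\delta^{-3/10}\|v\|\|z\|,\qquad|v\Sigma|_1\le C\delta^{-1/2}\|v\|^2\|z\|.
\end{equation}
On the set $\{\xi\in2B,\ \|w\|\le2\}$ we have $\|v\|\le C\delta$. Since $\mathcal Q(0)=0$, estimates \eqref{g2} and \eqref{nl} show that on this set $P=O(\delta)$ in $C^1$, and $Q=O(\delta^{1/2})$ in $C^1$ as a map into $F$. Cut off $P$ and $Q$, leaving them unchanged for $\xi\in B$, $\|w\|\le1$. Theorem~\ref{LP} gives a graph $w=H(\xi)$ with $\|H\|_{C^1}\le C\delta^{1/2}$. Therefore $\pi_{\eps_k}$ realizes $\delta^{-1}P(\xi,H(\xi))$ on $B$ with index $0$.

\step{Step 6: the reduced field}
On the graph, \eqref{coord} gives $v=\delta\sum\xi_j\phi_j+O(\delta^{3/2})$ in $C^1(B)$, with respect to $\|\cdot\|$. By \eqref{g2} and \eqref{g5},
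\[
\rho(\psi_i)-\fb(v,\psi_i)=\delta^2\Bigl(\beta_i+\sum_jA_{ij}\xi_j\Bigr)+O(\delta^{5/2}).
\]
By \eqref{nl}, the boundedness of $\psi_i$, and \eqref{g4},
\[
\langle\mathcal Q(v),\psi_i\rangle=\tfrac12\langle\cN''(v,v),\psi_i\rangle+O(\delta^{5/2})=\delta^2\mu_i\sigma_i\xi_i^2+O(\delta^{5/2}).
\]
All remainders are estimated in $C^1(B)$. Substituting in \eqref{P}, we obtain $\delta^{-1}P(\xi,H(\xi))=X(\xi)+O(\delta^{1/2})$, as claimed in Step~1.
\end{proof}

\section{Realization of vector fields}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $N\in\{2,3\}$ and $f,g\in C^\infty(\R)$, with $sf(s)<0$ for large $|s|$. Define $a,b$ by \eqref{ab}.
\begin{enumerate}
\item If $a\ge b$, then for every $\Omega$ and $\eps$ every solution of $(E_\eps)$ converges to a constant.
\item If $a<b$ and $g$ is constant on $[a,b]$, then for every $\Omega$ and $\eps$ every solution either converges to a constant or enters the set $\{a\le u\le b\}$, on which $(E_\eps)$ is a gradient flow. Statement $(\ast)$ below holds for every $X=\nabla V$ with $V\in C^2(B)$.
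\item If $a<b$ and $g$ is not constant on $[a,b]$, then $(\ast)$ holds for every $X\in C^1(B,\R^n)$.
\end{enumerate}
Here $n\ge1$ is arbitrary, $B$ is the unit ball of $\R^n$, and the statement is:
\begin{itemize}
\item[$(\ast)$] For every $\eta>0$ there are a smooth bounded domain $\Omega\subset\R^N$ and $\eps_0>0$ such that, for each $\eps\in\,]0,\eps_0[$, the semiflow $\pi_\eps$ realizes a field $X_\eps$ with $\|X_\eps-X\|_{C^1(B)}<\eta$, by an embedding $\Lambda_\eps$ with $\Lambda_\eps(B)\subset\mathcal A_\eps$.
\end{itemize}
If $N=3$, the index can be taken equal to $2$ in case {\rm(2)} and to $1$ in case {\rm(3)}.
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{simple}. So does the first assertion of (2). Indeed, if $g=c$ on $[a,b]$, then on $\{a\le u\le b\}$ the equation is the gradient flow, in $L^2(\Omega_\eps,e^{cx}dx\,dy)$, of the functional
\[
\int_{\Omega_\eps}e^{cx}\Bigl(\tfrac12|\nabla u|^2-\int_0^uf(s)\,ds\Bigr)dx\,dy .
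\]

We turn to $(\ast)$. The indices given below refer to $N=3$. For $N=2$, read $\cR$ in place of every $\cR_k$.

Call a matrix $A$ \emph{$k$-good} if $\cR_k$ contains all network fields with the off-diagonal entries of $A$, with arbitrary diagonal entries, and with arbitrary $\mu_i>0$, $\beta_i\in\R$ and $d_i\ge0$.

Lemma~\ref{elim} allows us to remove a vertex, say $0$, from a network field. Take $\beta_0=d_0=0$, $A_{00}=\mp1$ and $\mu_0=1/K$. The result is the network field on the remaining vertices with matrix
\begin{equation}\label{schur}
A_{ij}\pm A_{i0}A_{0j}.
\end{equation}
With the upper signs we speak of a \emph{stable elimination}; it preserves the index. With the lower signs the elimination is \emph{unstable} and raises the index by one. Changes of the diagonal do not matter, because the diagonal is at our disposal.

Let $\Theta=e^{|\theta|}$. By \eqref{theta}, $\Theta=1$ in case (2) and $\Theta>1$ in case (3). Consider the condition
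\begin{equation}\label{cone}
0\le A_{ij}\le\Theta A_{ji}\quad\text{for all }i\ne j .
\end{equation}

\step{Step 1: wires}
We show that a matrix satisfying \eqref{cone} is $0$-good, provided that its graph is planar if $N=2$.

Adding edges with zero entries, we may assume that the graph is connected. Double each edge and draw the result in the plane by polygonal arcs, which we call wires, without crossings if $N=2$. We may assume that no segment is vertical, that all ends and corners have rational abscissae, and that each wire has a corner at which $x$ has a local maximum. Stretch the $x$-axis so that all these abscissae lie in $2\ell\mathbb Z$. Subdivide the wires at all points with abscissa in $\ell\mathbb Z$. If $N=3$, move the vertices slightly in the vertical direction to make them distinct.

On each wire, give the level $q$ to the chosen corner and to one of its two neighbours. Give the level $p$ to all other vertices. We obtain a layered graph. Traversed in one of the two directions, the four links around the corner contribute
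\[
\gamma(p,p)+\gamma(p,q)-\gamma(q,q)-\gamma(p,q)=\theta
\]
to the sum of the numbers $\gamma$ along the wire, and their net horizontal displacement is zero. Every other link contributes $\gamma(p,p)$ if it is traversed to the right, and $-\gamma(p,p)$ otherwise. With $\chi_i=\gamma(p,p)x_i/\ell$, the sum along a wire from $i$ to $j$ is therefore $\chi_j-\chi_i\pm\theta$. The sign depends on which neighbour received the level $q$. We use opposite signs on the two wires joining $i$ and $j$.

Apply Theorem~\ref{network}, and remove the inner vertices of the wires by successive stable eliminations. By \eqref{schur}, the entries multiply along each wire, and the contributions of the two wires add. Then multiply the $i$-th equation by $e^{\chi_i}$. The resulting pair of entries for $i,j$ is
\[
c^+(e^{\theta/2},e^{-\theta/2})+c^-(e^{-\theta/2},e^{\theta/2}),
\]
with arbitrary $c^\pm\ge0$. These are exactly the pairs allowed by \eqref{cone}.

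\step{Step 2: crossings}
Let $N=2$. We remove the planarity assumption. Call an edge \emph{unit} if both its entries are $1$, and \emph{negative} if both are $-1$. A negative edge results from two unit edges in series by unstable elimination of the middle vertex. So the conclusion of Step~1 extends to planar graphs which also have negative edges.

Now let $A$ satisfy \eqref{cone}, and draw its graph with finitely many transversal double crossings. Replace each edge $ij$ by a short uncrossed edge at $i$ with the same entries, followed by a chain of unit edges. Place a vertex of the chain just before and just after each crossing. Stable elimination of the new vertices restores $A$.

Each crossing is now formed by two short unit edges with four distinct ends. Delete these two edges. Put a new vertex at the crossing and join it to the four ends by unit edges. Join each of the four pairs of cyclically consecutive ends by a negative edge. The resulting graph is planar. Stable elimination of the new vertex adds $1$ to the entries of all six pairs of ends. This cancels the negative edges and restores the two deleted ones. Hence $A$ is good.

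\step{Step 3: signs}
Let $A$ be an arbitrary matrix in case (3), or an arbitrary symmetric matrix in case (2). For large $T$ the entries $A_{ij}+T$ satisfy \eqref{cone}. Adjoin a vertex $0$ with $A_{i0}=A_{0i}=T^{1/2}$ for all $i$. The enlarged matrix is $0$-good by Steps 1 and 2. Unstable elimination of the vertex $0$ shows that $A$ is $1$-good.

\step{Step 4: polynomial fields in case {\rm(3)}}
A field of degree at most two can be written as
\[
X(\xi)=X_1(\xi)+\sum_{j=1}^rl_j(\xi)^2\,v_j,
\]
with $X_1$ affine, $l_j$ linear forms and $v_j\in\R^n$. Consider
\[
\dot\xi=X_1(\xi)+\sum_jz_j^2v_j,\qquad\dot z_j=-K(z_j-l_j(\xi))+z_j^2 .
\]
In the variables $\xi-\sum z_jv_j$ and $z$ this is a network field with $d_i\in\{0,1\}$. It lies in $\cR_1$ by Step~3, and so $X\in\cR_1$ by Lemma~\ref{elim}.

A field of degree $d\ge3$ has the form $Z(\xi,h(\xi))$, where $h$ lists the quadratic monomials and $\deg Z\le d-1$. The system $\dot\xi=Z(\xi,z)$, $\dot z=-K(z-h(\xi))$ has degree at most $d-1$. By induction on $d$, in all dimensions at once, $\cR_1$ contains every polynomial field.

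\step{Step 5: polynomial gradients in case {\rm(2)}}
A cubic polynomial can be written as $V=V_2+\sum_{j=1}^rl_j^3$, where $\deg V_2\le2$ and $l=(l_j)\colon\R^n\to\R^r$ is linear. For $t>0$ let $E_t=\{(\xi,z)\mid z=t\,l\xi\}$. The gradient of
\[
V_2(\xi)+t^{-3}\sum_jz_j^3-\tfrac K2\operatorname{dist}\bigl((\xi,z),E_t\bigr)^2
\]
is a network field with symmetric matrix and $d_i\ge0$, so it lies in $\cR_1$. Apply Lemma~\ref{elim}, with $h=0$, in orthonormal coordinates adapted to $E_t\oplus E_t^\perp$. We obtain the gradient of the restriction to $E_t$. In the coordinate $\xi$ this is $(I+t^2l^{\mathsf T}l)^{-1}\nabla V$. Letting $t\to0$ gives $\nabla V\in\cR_1$.

Note that if $\cR_k$ contains the gradients of all polynomials of degree at most $d$, then by rescaling it contains all systems $\mu_i\dot\xi_i=\partial_iV$ with $\deg V\le d$ and $\mu_i>0$. So any of the variables may be made fast.

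Let $\deg V=4$. The quartic part of $V$ is a quadratic form in the products $\xi_i\xi_j$, and $|\xi|^4=\sum_{i,j}(\xi_i\xi_j)^2$. Adding a large multiple of $|\xi|^4$ thus makes it a sum of squares. Hence
\[
V=V_3+\tfrac12\sum_{j=1}^rh_j^2-\tfrac12h_0^2,
\]
with $\deg V_3\le3$ and quadratic forms $h_0,\dots,h_r$. Consider the cubic polynomial
\[
V_3(\xi)+\sum_{j=1}^r\bigl(z_jh_j(\xi)-\tfrac12z_j^2\bigr)-\bigl(z_0h_0(\xi)-\tfrac12z_0^2\bigr).
\]
By Lemma~\ref{elim} we eliminate first $z_1,\dots,z_r$, with $\sigma=-1$, and then $z_0$, with $\sigma=1$. This gives $\nabla V\in\cR_2$.

Finally let $\deg V=d\ge5$. Write $V=V_{d-1}+\sum h_jZ_j$, with $\deg V_{d-1}\le d-1$, $\deg h_j=2$ and $\deg Z_j\le d-2$. For $t>0$ the polynomial
\[
V_{d-1}(\xi)+\sum_j\Bigl(z_jZ_j(\xi)-\frac1{2t}\bigl(z_j-h_j(\xi)\bigr)^2\Bigr)
\]
has degree at most $d-1$. Its derivative in $z_j$ is $-(z_j-h_j-tZ_j)/t$. Elimination of $z$, with $\sigma=-1$, gives the gradient of $V+\frac t2\sum Z_j^2$. Let $t\to0$. By induction, $\cR_2$ contains all polynomial gradients.

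\step{Step 6: the attractor}
Since the sets $\cR_k$ are closed, $\cR_1$ contains all smooth fields in case (3), and $\cR_2$ contains all smooth gradients in case (2).

Let $X$ be as in the theorem. After approximation we may assume that it is smooth on $\R^n$. Modify it outside $B$ so that $X(\xi)=\xi$ near $|\xi|=2$ and $X(\xi)=-\xi$ near $|\xi|=3$. In case (2) do this by modifying $V$. Realize on $3B$ a field $X_\eps$ which is within $\eta$ of $X$, and so close to it that it points outward on $\partial(2B)$ and inward on $\partial(3B)$. Every solution starting in $B$ is then full and stays in $3B$. Its image under $\Lambda_\eps$ is a bounded full solution of $\pi_\eps$. Hence $\Lambda_\eps(B)\subset\mathcal A_\eps$.
\end{proof}

\section{Final remarks}

Compact hyperbolic sets persist, up to orbit equivalence, under $C^1$-small perturbations. By Theorem~\ref{main}, every compact hyperbolic set of every finite-dimensional flow therefore occurs in the attractor of \eqref{BH} on some smooth planar domain. The same is true if $uu_x$ is multiplied by any nonzero constant, however small.

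The index $1$ in case (3) cannot be lowered. Along a nonconstant periodic solution, $u_t$ is a sign-changing eigenfunction of the period map with eigenvalue $1$. By the Krein--Rutman theorem, the period map then has an eigenvalue larger than $1$. So a field with an attracting hyperbolic cycle is never realized with index $0$. We do not know whether the index $2$ in case (2) can be lowered to $1$.

The proof of Theorem~\ref{network} also works with $\Omega^k=O$. For $N=2$ the polygon $O$ is nicely decomposed into parallelograms of constant vertical width, so Theorem~A applies to it when $g=0$. Thus, for each fixed $f$ with $a<b$, the flows on the inertial manifolds of \cite{PR2} contain a dense set of gradient fields of every dimension.

Our planar domains have many holes, and for $N=2$ the index grows with the number of crossings in Step~2. We have not determined what happens on simply connected planar domains. The restriction $N\le3$ comes from the Sobolev exponents used for the convective term.

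\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{cell}]
We first compute the fluxes in the limit $s\to0$. On a flask put $x=st$ and $j=mu_x$. Equation \eqref{ode} becomes
\begin{align*}
u_t&=j,&j_t&=-sg(u)j-s^2f(u)&&(0<t<1),\\
u_t&=s^2j/M,&j_t&=-sg(u)j-Mf(u)&&(1<t<2),
\end{align*}
with $u(2)=\zeta$ and $j(2)=0$. The solution depends smoothly on $(s,\zeta)$ up to $s=0$. At $s=0$ we have $u=\zeta$ on $[1,2]$, while $j=Mf(\zeta)$ and $u=\zeta-(1-t)Mf(\zeta)$ on $[0,1]$. So the limiting flask is regular if $Mf'(\zeta)<1$. Its level is $p=\zeta-Mf(\zeta)$, and its flux $\Phi$ satisfies
\begin{equation}\label{lim}
\Phi(p)=\zeta-p,\qquad\Phi'(p)=\frac{Mf'(\zeta)}{1-Mf'(\zeta)},\qquad\Phi''(p)=\frac{Mf''(\zeta)}{(1-Mf'(\zeta))^3}.
\end{equation}
In the same way, connectors are regular of any given level for small $s$, and their fluxes tend to zero in $C^2$.

Consider Newton's map $T(\zeta)=\zeta-f(\zeta)/f'(\zeta)$ on the open set $\{f'>0\}$. Let $z\in\,]a,b[$ be neither a critical value of $T$ nor a simple zero of $f$. By Sard's theorem such points are dense. We claim that $z$ lies in the range of $T$.

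If $f(z)\le0$, the function $f(\zeta)/(\zeta-z)$ on $]z,b]$ has a limit in $[-\infty,0]$ as $\zeta\to z$, vanishes at $b$, and is positive somewhere, by \eqref{ab}. If $f(z)>0$, the same is true on $[a,z[$, with $a$ in place of $b$. In either case it has a positive interior maximum at some $\zeta_0$. There
\[
f'(\zeta_0)=f(\zeta_0)/(\zeta_0-z)>0,
\]
so $T(\zeta_0)=z$. Since $T'=ff''/f'^2$ and $z$ is not a critical value, $f''(\zeta_0)\ne0$.

Next, there are $\zeta_-<z<\zeta_+$ with
\[
f(\zeta_-)<0<f(\zeta_+),\qquad f'(\zeta_\pm)<0 .
\]
To find $\zeta_-$, take a point below $z$ at which $f<0$, and apply the mean value theorem between this point and the nearest zero of $f$ to its left. The point $\zeta_+$ is found symmetrically.

Let $\Phi_0$ be the flux of the limiting flask with data $(M,\zeta_0)$, and let $M$ increase to $1/f'(\zeta_0)$. Its level $p$ tends to $z$, and by \eqref{lim}
\begin{equation}\label{blow}
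\Phi_0'(p)>0,\qquad\Phi_0(p)/\Phi_0'(p)\to0,\qquad|\Phi_0''(p)|/\Phi_0'(p)\to\infty .
\end{equation}
Put $M_\pm=(\zeta_\pm-p)/f(\zeta_\pm)>0$. The limiting flasks with data $(M_\pm,\zeta_\pm)$ are regular of level $p$, and their fluxes satisfy
\[
\Phi_-(p)<0<\Phi_+(p),\qquad\Phi_\pm'(p)<0 .
\]
These inequalities remain strict, and $\Phi''_\pm(p)$ remains bounded, as $p\to z$. So the vectors $(\Phi_\pm(p),\Phi_\pm'(p))$ are independent, and the cone which they span contains a fixed neighbourhood of $(0,-1)$.

Take $c_0=1/\Phi_0'(p)$. By \eqref{blow} there are bounded $c_\pm>0$ such that $c_0\Phi_0+c_-\Phi_-+c_+\Phi_+$ vanishes at $p$ together with its first derivative. Its second derivative at $p$ is nonzero once $M$ is close enough to $1/f'(\zeta_0)$. Fix such an $M$. The corresponding $p$ may be taken as close to $z$ as we wish.

Finally, let $s>0$ be small and keep $p$, $M$ and $M_\pm$ fixed. By the implicit function theorem the values $\zeta$ can be adjusted so that all five tails are regular of level $p$. Their fluxes are $C^2$-close to the limiting ones. A small change of $c_\pm$ restores the equalities $F(p)=F'(p)=0$, and the remaining conditions are open.
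\end{proof}

\end{document}
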